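# BOREL'S THEOREM WITH CONSTANTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** A word with constants in a group $G$ is *non-singular* if erasing the constants leaves a non-trivial word. Let $G$ be a simply laced semisimple algebraic group. We show that every non-singular word, whatever its length and its constants, takes regular semisimple values and has an image of dimension at least $\frac12\dim G$. In types $A_1$, $D_{2m}$, $E_7$ and $E_8$, the image meets the generic conjugacy class. In all simply laced types, a product of three non-singular words in disjoint variables is dominant. We give an application to finite Chevalley groups.

Let $F_r$ be free on $x_1,\ldots,x_r$. A **word with constants** in a group $G$, of length $\ell$, is an expression
$$w=c_0z_1c_1z_2\cdots z_\ell c_\ell,\qquad c_j\in G,\quad z_j\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}.$$
Substitution gives a map $f_w\colon G^r\to G$. The **content** of $w$ is $z_1\cdots z_\ell\in F_r$, and $w$ is **non-singular** if its content is not $1$. For semisimple $G$, Borel [2] proved that $f_w$ is dominant if $w$ is non-singular and all the constants are trivial. Gordeev, Kunyavskii and Plotkin [9] deduced the same for generic constants. What happens for arbitrary constants has remained open; see [4].

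In what follows, $G$ is a simply connected semisimple group of rank $k$ over an algebraically closed field $K$ of any characteristic. Let $U$ be a maximal unipotent subgroup, $N=\dim U$, and
$$\chi\colon G\to\operatorname{Spec}K[G]^G\cong\mathbb A^k$$
the quotient by conjugation. Let $s=s(G)$ be the multiplicity of $-1$ as an eigenvalue of the longest element of the Weyl group. Thus $s=k$ in types $A_1$, $D_{2m}$, $E_7$ and $E_8$, while $s=\lfloor n/2\rfloor$ for $\mathrm{SL}_n$, $s=2m$ for $D_{2m+1}$, and $s=4$ for $E_6$. Our main results are the following.

**Theorem 1:** *Let $G$ be simply laced and let $w$ be any non-singular word with constants in $G$. Then:*

*(a) $\dim\chi(f_w(G^r))\ge s$;*

*(b) $f_w$ takes regular semisimple values;*

*(c) the image of $f_w(G^r)$ in $G/U$ has dimension at least $N+s$.*

*In particular, in types $A_1$, $D_{2m}$, $E_7$ and $E_8$, both $\chi\circ f_w$ and the induced map $G^r\to G/U$ are dominant.*

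**Theorem 2:** *Let $G$ be simply laced. If $w$ is a product of three non-singular words with constants, in pairwise disjoint sets of variables, then $f_w$ is dominant. If $s=k$, two factors suffice.*

Any two dense open subsets of $G$ have product $G$. So the images of any six non-singular words have product $G$, and four suffice if $s=k$. By counting points, we obtain the following application.

**Theorem 3:** *Let $\mathcal G$ be a simply laced, simply connected Chevalley group scheme and let $\ell\ge1$. There exists $\epsilon>0$ with the following property. For every prime power $q$ and every non-singular word $w$ of length $\le\ell$ with constants in $\Gamma=\mathcal G(\mathbb F_q)$, the set $f_w(\Gamma^r)$ has at least $\epsilon q^{N+s}$ elements and meets at least $\epsilon q^s$ conjugacy classes of $\Gamma$. If $s=k$, the union of these classes has at least $\epsilon|\Gamma|$ elements.*

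These results do not settle the whole problem. In types $A_k$ ($k\ge2$), $D_{2m+1}$ and $E_6$, the bound in Theorem 1(a) is smaller than the rank. Also, for a single word, we do not prove that $f_w$ itself is dominant.

Earlier results for arbitrary constants are as follows. Tomanov [14] and Gordeev [8] showed that simply laced adjoint simple groups satisfy no identity with constants. Gnutov and Gordeev [7] showed that on these groups $\chi\circ f_w$ is non-constant unless $w$ is conjugate to a constant. This contains the rank one case of Theorem 1(a). Over $\mathbb C$, topological methods [6, 10] apply when the content lies outside a low term of the lower central series.

For $\mathrm{SL}_n$, Bradford, Schneider and Thom [4] bounded the dimension of the image in terms of $\ell$ and the ranks of the constants; their bound deteriorates as $\ell$ grows. Alekseev and Schneider [1] obtained the bound $2(n-1)$, which is sharp if singular words are allowed. For non-singular words, Theorem 1(c) gives $\lfloor n^2/2\rfloor$, independently of $\ell$.

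We follow the plan of Larsen's proof of Borel's theorem [12]: compose with $\chi$, use induction on the rank, and show that the full group contributes one dimension more than the smaller group. In [12] the variables are restricted to $\mathrm{SL}_{n-1}\subset\mathrm{SL}_n$. This is not possible here, since the constants need not lie in a proper algebraic subgroup. Instead we send the variables to infinity along the highest coroot. The limit is a word on a Levi subgroup, with new constants *but with the same content*, so the induction can continue.

Degeneration to infinity is also used in [1] and [14], and the passage to leading terms of matrix coefficients is Vinberg's contraction [15]. The chain of subgroups we run through is that of Kostant's cascade of orthogonal roots. Theorem 3 is deduced by the counting method of [12].

Theorems 1 and 2 will be proved by induction on $k$, starting from the trivial group. If $G$ is a product, then $f_w$ is the product of the maps defined by the projections of $w$, and $N$ and $s$ are additive. We may therefore take $G$ almost simple.

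Fix a maximal torus $T$ normalizing $U$, with root system $\Phi$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $\theta$ be the highest root and $\lambda=\theta^\vee\colon\mathbb G_m\to T$. Let $L$ be the centralizer of $\lambda$, and let $Q$ and $Q^-$ be generated by the root groups $U_\alpha$ with $\langle\alpha,\lambda\rangle>0$ and $\langle\alpha,\lambda\rangle<0$ respectively. Then $P=LQ$ and $P^-=LQ^-$ are opposite parabolic subgroups, and $\Omega=Q^-LQ$ is open in $G$. We write $m\colon\Omega\to L$ for the projection onto the middle factor.

The derived group $M$ of $L$ is simply connected and simply laced. Its roots are the roots orthogonal to $\theta$. The longest element of the Weyl group of $G$ is the product of the reflection in $\theta$ and the longest element for $M$, so
$$s(G)=1+s(M).\tag{1}$$

Choose $\sigma\in\langle U_\theta,U_{-\theta}\rangle$ representing the reflection in $\theta$. It inverts $\lambda$, so $\Omega=\sigma P\sigma P$. If $\alpha\perp\theta$ and $i,j\ge 1$, then $i\alpha\pm j\theta$ is too long to be a root. Hence $\sigma$ centralizes $M$.

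The first lemma is in essence due to Tomanov and Gordeev. We include a proof.

**Lemma 4:** *If $c\in G$ is not central, then $\sigma g^{-1}cg\in\Omega$ for some $g\in G$.*

*Proof:* We must show that the class of $c$ meets the open set $P\sigma P$, and it is enough to show that its closure does. We use two facts: all roots are conjugate, and $P\sigma P$ contains $uT$ for every $u\in U_{-\theta}\setminus\{1\}$.

The closure contains the semisimple part $c_s$ of $c$ [13, §6]. If $c_s$ is not central, we may conjugate so that $c_s\in T$ and $\theta(c_s)\ne1$. A further conjugation by a non-trivial element of $U_{-\theta}$ takes $c_s$ to $uc_s$, with $u\in U_{-\theta}\setminus\{1\}$.

If $c_s$ is central, we may assume that $c=c_s\prod_{\alpha\in S}u_\alpha$, where $S$ is a non-empty set of positive roots and $1\ne u_\alpha\in U_\alpha$. Choose $\beta\in S$ on an extremal ray of the cone spanned by $S$. Some cocharacter of $T$ is orthogonal to $\beta$ and positive on $S\setminus\{\beta\}$. Conjugating by it and passing to the limit, we find $c_su_\beta$ in the closure of the class. This element is conjugate to $uc_s$, with $u\in U_{-\theta}\setminus\{1\}$. ∎

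We call $w$ **reduced** if $c_j$ is non-central whenever $z_{j+1}=z_j^{-1}$. Replacing a subword $zcz^{-1}$ by $c$, for $c$ central, changes neither $f_w$ nor the content. So we may assume that $w$ is reduced, and then $\ell\ge1$ by non-singularity.

We make the substitution
$$x_i=g_i\,\lambda(t)\,y_i\,h_i,\qquad g_i,h_i\in G,\quad y_i\in M,\quad t\in K^\times,\tag{2}$$
and refer to the $g_i$ and $h_i$ as **frames**. The properties of $\sigma$ give
$$x_i^{-1}=(h_i^{-1}\sigma^{-1})\,\lambda(t)\,y_i^{-1}\,(\sigma g_i^{-1}).$$
Thus the letter $z_j=x_i^{\pm1}$ becomes $e_j\lambda(t)\bar z_je_j'$. Here $\bar z_j=y_i^{\pm1}$, and $(e_j,e_j')$ is $(g_i,h_i)$ or $(h_i^{-1}\sigma^{-1},\sigma g_i^{-1})$ according to the sign. Set
$$a=c_0e_1,\qquad b_j=e_j'c_je_{j+1}\quad(1\le j<\ell),\qquad a'=e_\ell'c_\ell .$$

Each $b_j$ lies in $\Omega$ for generic frames. Indeed, if $z_{j+1}\ne z_j^{-1}$, then $e_j'$ and $e_{j+1}$ involve different frames, and $b_j$ takes every value in $G$. Otherwise $b_j$ is $\sigma g_i^{-1}c_jg_i$ or $h_ic_jh_i^{-1}\sigma^{-1}$. The first case is Lemma 4, and the second reduces to it on taking $g=h_i^{-1}\sigma$, since $\sigma^2\in T$.

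From now on the frames range over the dense open set $\mathcal F\subset G^{2r}$ on which $a'$ and all the $b_j$ lie in $\Omega$. Define
$$\bar w(y)=\bar z_1\,m(b_1)\,\bar z_2\cdots m(b_{\ell-1})\,\bar z_\ell\in L.$$
The group $L$ is the product of its center and $M$. Hence, for fixed frames and fixed $l\in L$, we can write
$$\bar w(y)\,l=\zeta\,f_{w'}(y),\tag{3}$$
where $\zeta$ is central in $L$ and independent of $y$, and $w'$ is a word with constants in $M$ which has the same letters as $w$. In particular, $w'$ is non-singular.

Let $(V,\rho)$ be the Weyl module of highest weight $\mu$, and let $d=\langle\mu,\lambda\rangle$. Let $V^+$ be the subspace on which $\lambda(t)$ acts by $t^d$, and $\pi$ the projection onto $V^+$ along the other $\lambda$-weight spaces. For $\mu=\omega_i$ we write $V_i,\rho_i,d_i,\pi_i$, and we let $v_i$ be a highest weight vector. The symbol $O(t^e)$ stands for a Laurent polynomial in $t$ of degree at most $e$.

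**Lemma 5:** *Under the substitution (2),*
$$\rho(f_w(x))=t^{\ell d}\,\rho\bigl(a\,\bar w(y)\bigr)\,\pi\,\rho(a')+O(t^{\ell d-1}).$$

*Proof:* We have
$$f_w(x)=a\,\lambda(t)\bar z_1\,b_1\,\lambda(t)\bar z_2\cdots b_{\ell-1}\,\lambda(t)\bar z_\ell\,a'$$
and $\rho(\lambda(t))=t^d\pi+O(t^{d-1})$. The group $L$ commutes with $\pi$. Since $Q$ raises $\lambda$-weights and $Q^-$ lowers them,
$$\pi\rho(b)\pi=\rho(m(b))\,\pi\qquad(b\in\Omega).\tag{4}$$
Multiplying out gives the lemma. ∎

To turn leading terms into dimension bounds, we use an elementary fact.

$(*)$ *Let $A$ be an integral domain containing $K$. If the leading terms of some non-zero elements of $A[t,t^{-1}]$ are algebraically independent over $K$, then so are the elements themselves.*

Indeed, give each indeterminate the $t$-degree of the corresponding element. The part of highest weighted degree in a relation among the elements is then a relation among their leading terms.

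We recall from [13, §6] and [3, VI §3.4] that restriction identifies $K[G]^G$ with the ring of Weyl-invariant functions on $T$, and likewise for $L$. The characters of the Weyl modules form a basis. For each $i$, choose a module in which $\omega_i$ has multiplicity one and all other weights are lower. Then the characters of these modules freely generate $K[G]^G$.

Let $f$ be a non-zero class function on $G$. Grade $K[T]$ by pairing with $\lambda$, and let $d$ be the degree of $f|_T$. The part of degree $d$ is invariant under the Weyl group of $L$, so it extends to a class function $f^+$ on $L$.

**Lemma 6:** *If $a'a\in\Omega$, then*
$$f(f_w(x))=t^{\ell d}\,f^+\bigl(\bar w(y)\,m(a'a)\bigr)+O(t^{\ell d-1}).$$

*Proof:* If $f$ is the character of a Weyl module $V$, then $f^+$ is the character of $V^+$, and the claim follows from Lemma 5 and (4). In general, expand $f$ in Weyl characters. Their top parts have distinct highest weights, so they do not cancel. Hence every character which occurs has degree at most $d$, and $f^+$ is the corresponding combination of the top parts of degree $d$. ∎

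We can now prove Theorem 1. For (a) and (b), only the conjugacy classes of the values matter. Suppose that $z_1=z_\ell^{-1}$ and $c_\ell c_0$ is central. Then $w$ is conjugate in $G*F_r$ to a shorter non-singular word, and we replace it by that word. We may thus assume that this does not happen. The argument given for the $b_j$ now applies to $a'a=e_\ell'(c_\ell c_0)e_1$, so we can fix frames in $\mathcal F$ with $a'a\in\Omega$. Let $\zeta$ and $w'$ be as in (3), with $l=m(a'a)$.

Let $\chi_i$ be the character of $V_i$. If $\alpha_i\perp\theta$, then the center of $L$ acts on $V_i^+$ by scalars. As an $M$-module, $V_i^+$ has the corresponding fundamental weight of $M$ as its highest weight, with multiplicity one. Let $\chi_i'$ be its character. These $\chi_i'$ generate $K[M]^M$. By induction, there is a set $I$ of $s(M)$ indices such that the functions $\chi_i'\circ f_{w'}$, $i\in I$, are algebraically independent. By Lemma 6, the leading term of $\chi_i(f_w(x))$ for $i\in I$ is a non-zero constant times
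$$t^{\ell d_i}\,\chi_i'(f_{w'}(y)).$$

Next, choose $j$ such that $\alpha_j$ is not orthogonal to $\theta$. Then $V_j^+$ is a line, on which $M$ acts trivially. So the leading term of $\chi_j(f_w(x))$ is a non-zero constant times $t^{\ell d_j}$, and $d_j>0$. These $1+s(M)$ leading terms are algebraically independent. Together with $(*)$ and (1), this proves (a).

For (b), let $D$ be the class function whose restriction to $T$ is $\prod_{\alpha\in\Phi}(1-e^\alpha)$. It is non-zero precisely at the regular semisimple elements [13, §6]. If $D_L$ is the corresponding function for $L$, then
$$D^+(l)=\pm\det(\operatorname{Ad}l\mid\operatorname{Lie}Q)\,D_L(l).$$
By induction, $D_L(\zeta f_{w'}(y))$ is not identically zero. By Lemma 6, neither is $D\circ f_w$.

For (c), we return to the original reduced word and let the frames vary. The map $gU\mapsto(\rho_i(g)v_i)_i$ is injective on $G/U$. Set
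$$\Psi=a\,\bar w(y)\,m(a')\,\lambda(t)^\ell .$$
By Lemma 5 and (4), each non-zero coordinate of $\rho_i(\Psi)v_i$ is the leading term of the same coordinate of $\rho_i(f_w(x))v_i$. By $(*)$, it suffices to prove that the cosets $\Psi U$ form a set of dimension at least $N+s$.

Their images $aP$ are dense in $G/P$. For fixed frames, the cosets lie in the fiber over $aP$, which is a copy of $L/(U\cap M)$. As $\lambda(\mathbb G_m)\cap M$ is finite, (3) and the induction hypothesis show that they form a subset of this fiber of dimension at least $1+\dim(U\cap M)+s(M)$. The total dimension is therefore at least
$$\dim G/P+\dim(U\cap M)+1+s(M)=N+s.$$
The proof of Theorem 1 is complete. ∎

**Corollary 7:** *Let $G$ be simply laced with $s=k$, and let $C_1,\ldots,C_p$ be any conjugacy classes of $G$. If $v\in F_{r+p}$ and $v(x_1,\ldots,x_r,1,\ldots,1)\ne1$, then $v(G^r\times C_1\times\cdots\times C_p)$ is dense in $G$.*

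*Proof:* This set is stable under conjugation. By Theorem 1(a), its image under $\chi$ is dense, and the generic fiber of $\chi$ is a single class. ∎

The projective rank distance between $g,g'\in\mathrm{SL}_n(K)$ is $\min_{\kappa\in K^\times}\operatorname{rk}(g-\kappa g')$. It is at most $n-1$. In [4], the diameter of the image of a non-singular word is bounded below by $n/\bigl(\ell(2\ell+1)^{\lfloor\ell/2\rfloor}\bigr)-1$. Over an algebraically closed field, the length turns out to play no role.

**Corollary 8:** *The image of every non-singular word with constants on $\mathrm{SL}_n(K)$ has diameter $n-1$.*

*Proof:* The word $w(x)w(x')^{-1}$ in $2r$ variables is non-singular. By Theorem 1(b), it takes a value with $n$ distinct eigenvalues. ∎

We turn to Theorem 2. Write $w=w_1w_2w_3$, or $w=w_1w_2$ if $s=k$. We may assume that each factor is reduced. Then $w$ is reduced, since different factors have different variables. The word $w'$ in (3) is a product of the same kind. Moreover, if $s(G)=k$, then (1) shows that $M$ has rank $k-1=s(M)$. In both cases, induction gives that $f_{w'}$ is dominant on $M$.

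By Lemma 5, the non-zero entries of the operators
$$\Psi_i=\rho_i\bigl(a\,\bar w(y)\lambda(t)^\ell\bigr)\,\pi_i\,\rho_i(a')\qquad(1\le i\le k)$$
are the leading terms of the corresponding entries of $\rho_i(f_w(x))$. By $(*)$, it suffices to show that the tuples $(\Psi_i)_i$ form a set of dimension $\dim G$.

The images of the $\Psi_i$ determine $aP$, and their kernels determine $P^-a'$. The elements $a$ and $a'$ involve frames of the first and of the last factor respectively. Hence the pairs $(aP,P^-a')$ are dense in $G/P\times P^-\backslash G$. For fixed $a$ and $a'$, the tuple determines $\bar w(y)\lambda(t)^\ell$, because no non-trivial element of $L$ acts trivially on $\bigoplus_iV_i^+$. Since $\dim G=2\dim G/P+\dim L$, it remains to prove the following claim.

> For generic frames of the first and last factors, the elements $\bar w(y)\lambda(t)^\ell$ are dense in $L$ as $y$, $t$ and the remaining frames vary.

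When all the frames are fixed, these elements are dense in a coset of $\lambda(\mathbb G_m)M$. Outside type $A_k$ with $k\ge2$, exactly one simple root is not orthogonal to $\theta$. Then $\lambda(\mathbb G_m)M=L$ and the claim follows. This covers the case $s=k$.

Now let $G=\mathrm{SL}_{k+1}$ with $k\ge2$, so that there are three factors. Here $\lambda(\mathbb G_m)M$ has codimension one in $L$, and it is killed by the non-trivial character $\psi=\omega_1-\omega_k$. Let $\Delta_i$ denote the upper left $i\times i$ minor. Then $\psi(m(b))=\Delta_1(b)/\Delta_k(b)$, so
$$\psi(\bar w(y))=\prod_{j=1}^{\ell-1}\frac{\Delta_1(b_j)}{\Delta_k(b_j)}.\tag{5}$$
It is enough to show that (5) depends on the frames of $w_2$. The closure in the claim then contains infinitely many cosets of $\lambda(\mathbb G_m)M$, and must be $L$.

Let $z_j$ be the last letter of $w_1$. The element $b_j=e_j'c_je_{j+1}$ is the only one which involves frames of both $w_1$ and $w_2$. Suppose that (5) is independent of the frames of $w_2$, and fix generic frames for $w_3$. Then $\Delta_1(b_j)/\Delta_k(b_j)$ is a rational function of the frames of $w_1$ times a rational function of the frames of $w_2$.

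As $e_j'$ and $c_je_{j+1}$ range independently over $G$, it follows that the divisor of zeros of
$$g\mapsto\Delta_1(gg')/\Delta_k(gg')$$
is the same for all generic $g'\in G$. This is false: the divisor is $\{g\mid\Delta_1(gg')=0\}$, and it varies with the first column of $g'$. The claim follows, and with it Theorem 2. ∎

In [12], the parameter measured by $\psi$ has a counterpart in the last dimension of the induction step, which is obtained from a free subgroup of a division algebra. Arbitrary constants cannot be placed in a division algebra. For a single word, we have no replacement for this step.

**Question 9:** *If $G$ is simply laced and $w$ is non-singular, must $f_w$ be dominant? Must $\chi\circ f_w$ be dominant when $G=\mathrm{SL}_3$?*

It remains to prove Theorem 3. We may assume $r\le\ell$, and there are then finitely many possible sequences of letters. We fix one with non-trivial content, say of length $\ell$. The constants are parametrized by the scheme $\mathcal C=\mathcal G^{\ell+1}$ over $\mathbb Z$, and we write $w_c$ for the word with constants $c$. The function $D$ is defined over $\mathbb Z$, and so is $\chi$ if we use the characters of the fundamental Weyl modules as coordinates.

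Let $(\phi,e)$ be either $(\mathrm{id}_{\mathcal G},N+s)$ or $(\chi,s)$, and consider the morphism
$$(c,x)\mapsto\bigl(c,\phi(f_{w_c}(x))\bigr)$$
on $\mathcal C\times\mathcal G^r$. Let $n_0=r\dim G$. Let $E$ be the set of points at which either $D(f_{w_c}(x))=0$ or the fiber of this morphism has local dimension greater than $n_0-e$. By Chevalley's semicontinuity theorem [5, 13.1.3], $E$ is closed. By Theorem 1, for every $q$ and every $c\in\mathcal C(\mathbb F_q)$, the fiber $E_c$ is a proper closed subset of $\mathcal G^r_{\mathbb F_q}$.

In a family of finite type over $\mathbb Z$, a fiber of dimension $d$ over an $\mathbb F_q$-point has $O(q^d)$ rational points, with a constant depending only on the family [11]. Thus $|E_c(\mathbb F_q)|=O(q^{n_0-1})$, whereas $|\Gamma^r|$ has order of magnitude $q^{n_0}$. For large $q$, at least half of the points of $\Gamma^r$ therefore lie outside $E_c$. By the same estimate, each fiber of $\phi\circ f_{w_c}$ contains $O(q^{n_0-e})$ of these points.

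Hence $\phi$ takes at least $\epsilon q^e$ values on the regular semisimple elements of $f_{w_c}(\Gamma^r)$, where $\epsilon>0$ is independent of $q$ and $c$. This gives the first two assertions for large $q$.

The centralizer in $\Gamma$ of a regular semisimple element is the group of rational points of a maximal torus, so its order is at most $(q+1)^k$. If $s=k$, the classes just found therefore contain at least
$$\epsilon q^k\,|\Gamma|/(q+1)^k\ge 2^{-k}\epsilon|\Gamma|$$
elements. After decreasing $\epsilon$, all three assertions hold for the finitely many remaining $q$ as well. ∎
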